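\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,longtable}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\widehat W}

\begin{document}
\title[Bielliptic intermediate modular curves: a short proof]{A short proof of the classification of bielliptic intermediate modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon, Kim and Schweizer showed that exactly $25$ modular curves strictly between $X_1(N)$ and $X_0(N)$ are bielliptic. We give a short proof by counting supersingular points. It needs neither a computer nor the classification of the bielliptic curves $X_0(N)$.
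\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a positive integer $N$ and a subgroup $\Delta$ of $(\Z/N\Z)^*$ containing $-1$. The matrices in $\Gamma_0(N)$ whose upper left entry reduces into $\Delta$ form a group $\Gamma_\Delta(N)$. Its modular curve $X_\Delta(N)$ is a quotient of $X_1(N)$ over $\Q$, and is called \emph{intermediate} if $\{\pm1\}\subsetneq\Delta\subsetneq(\Z/N\Z)^*$. A curve of genus at least $2$ is \emph{bielliptic} if over $\overline\Q$ it has a \emph{bielliptic involution}, that is, one with quotient of genus $1$.

The interest of this notion comes from its connection with quadratic points, found by Harris and Silverman \cite{H-S}. The bielliptic curves $X_0(N)$ were classified by Bars \cite{B1}, the curves $X_1(N)$ by Jeon and Kim \cite{J-K1}, and the intermediate ones by Jeon, Kim and Schweizer \cite{J-K-S}. For more recent work on the gonality and automorphisms of general modular curves, much of it computational, see \cite{Z,D-L-M}.

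When $(\Z/N\Z)^*/\{\pm1\}$ is cyclic, $\Delta$ is determined by its index $n$, and we write $X(N;n)$ for $X_\Delta(N)$. Our purpose is to reprove the following theorem.

\begin{Thm}[\cite{J-K-S}]\label{main}
Let $X$ be an intermediate modular curve of genus $g\ge2$.
\begin{itemize}
\item[(a)] If $g\le5$, then $X$ is bielliptic if and only if it is neither $X(25;5)$ nor $X(37;2)$.
\item[(b)] If $g\ge6$, then $X$ is bielliptic if and only if it is $X(35;3)$ or $X(55;2)$.
\end{itemize}
The bielliptic ones are the $25$ curves of Table \ref{list}, and every automorphism in its last column is a bielliptic involution.
\end{Thm}

{\renewcommand{\arraystretch}{1.2}
\begin{longtable}{c|c|l|c|l}
\caption{The bielliptic intermediate modular curves}\label{list}\\
$N$ & $n$ & $\Delta$, labelled as in \cite{J-K-S} & $g$ & some bielliptic involutions\\ \hline
21 & 3 & $\Delta_1$ & 3 & all lifts of $W_{21}$\\
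24 & 2 & $\Delta_1=\{\pm1,\pm5\}$ & 3 & $[7]$, all lifts of $W_8$ and $W_{24}$\\
24 & 2 & $\Delta_2=\{\pm1,\pm7\}$ & 3 & $[5]$, all lifts of $W_8$ and $W_{24}$\\
26 & 3 & $\Delta_1$ & 4 & all lifts of $W_{26}$\\
26 & 2 & $\Delta_2$ & 4 & all lifts of $W_{26}$\\
28 & 3 & $\Delta_1$ & 4 & $U$, all lifts of $W_7$\\
28 & 2 & $\Delta_2$ & 4 & all lifts of $W_7$\\
29 & 2 & $\Delta_2$ & 4 & all lifts of $W_{29}$\\
30 & 2 & $\Delta_1$ & 5 & all lifts of $W_{15}$\\
32 & 4 & $\Delta_1$ & 5 & $[7]$\\
33 & 2 & $\Delta_2$ & 5 & all lifts of $W_{11}$\\
34 & 2 & $\Delta_2$ & 5 & $\W_2$\\
35 & 3 & $\Delta_3$ & 7 & $\W_5$\\
35 & 2 & $\Delta_4$ & 5 & all lifts of $W_{35}$\\
36 & 2 & $\Delta_2$ & 3 & $[5]$, all lifts of $W_{36}$\\
37 & 3 & $\Delta_3$ & 4 & the four involutions of Lemma \ref{37yes}\\
39 & 2 & $\Delta_4$ & 5 & all lifts of $W_{39}$\\
40 & 2 & $\Delta_6=\{a\equiv\pm1 \bmod 5\}$ & 5 & $U$, all lifts of $w_{40}$\\
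41 & 2 & $\Delta_4$ & 5 & all lifts of $W_{41}$\\
45 & 2 & $\Delta_4$ & 5 & $\W_9$\\
48 & 2 & $\Delta_6=\{a\equiv\pm1 \bmod 12\}$ & 5 & $U$, all lifts of $w_{48}$\\
49 & 3 & $\Delta_2$ & 3 & all lifts of $W_{49}$\\
50 & 2 & $\Delta_2$ & 4 & all lifts of $W_{50}$\\
55 & 2 & $\Delta_4$ & 9 & $\W_{11}$\\
64 & 2 & $\Delta_3$ & 5 & $U$\\ \hline
\end{longtable}}

Here
$$U=\mat10{N/2}1,\qquad w_{40}=\mat{-10}1{-120}{10},\qquad w_{48}=\mat{-6}1{-48}6,$$
and the remaining notation is recalled in Section \ref{sec:aut}. The second main result of \cite{J-K-S} is a consequence.

\begin{Thm}[\cite{J-K-S}]\label{quad}
An intermediate modular curve of genus at least $2$ has infinitely many quadratic points over $\Q$ if and only if it is $X(21;3)$.
\end{Thm}

The proof of Theorem \ref{main} in \cite{J-K-S} starts from the complete lists of hyperelliptic and bielliptic involutions of the curves $X_0(N)$. These leave more than $160$ curves at $48$ levels, which are then sorted by a series of criteria. The curve $X(37;2)$ requires SAGE and MAGMA.

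We argue as follows. If $X$ is bielliptic of genus at least $6$, the diamond operators act on the elliptic quotient by translations. Counting supersingular points at a good prime and at a bad prime then shows that $N=55$ or that $X_0(N)$ has genus at most $3$, and the same two counts eliminate everything except $X(35;3)$ and $X(55;2)$. The two exceptions in (a) are excluded by reduction modulo $2$ and modulo $37$. Most of the involutions in Table \ref{list} come from a single trace identity. The main tool not used in \cite{J-K-S} is the standard description of the reduction of modular curves, which we state in Section \ref{sec:ss}.

Several ideas are borrowed. Counting supersingular points is Ogg's method \cite{O2}, and Lemma \ref{good} is a variant of the twisted count in \cite{B-G-G-P,P}. Bad fibres are a familiar means of restricting automorphisms; see \cite{K-M}. From \cite{J-K-S} we take the use of unramified coverings and of the irrationality of the Fricke lifts, and the idea of determining a Sylow $2$-subgroup at level $37$. Lemma \ref{trans} strengthens the criterion of \cite[\S3.2]{J-K-S} for the covering of $X_0(N)$. Compare also the role of the Shimura subgroup in \cite{D-O}. Obtaining bielliptic involutions as lifts of hyperelliptic ones goes back to Accola \cite{Ac}.

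Sections \ref{sec:aut} and \ref{sec:ss} are preparatory. The two directions of Theorem \ref{main} are proved in Sections \ref{sec:non} and \ref{sec:bi}, and Theorem \ref{quad} is deduced in Section \ref{sec:quad}.

\section{Automorphisms}\label{sec:aut}

We write $X=X_\Delta(N)$, and denote the genera of $X$ and $X_0(N)$ by $g$ and $g_0=g_0(N)$. The covering $X\to X_0(N)$ is Galois over $\Q$ with group $G=(\Z/N\Z)^*/\Delta$, of order $n$. The element $[a]\in G$ is given by any matrix in $\Gamma_0(N)$ with upper left entry congruent to $a$. The degree of $X$ over the $j$-line is $n\psi(N)$, where $\psi(N)=N\prod_{p\mid N}(1+1/p)$. The \emph{conductor} $f$ of $\Delta$ is the least divisor of $N$ such that $\Delta$ contains all units $a\equiv1\pmod f$.

We use the description of the cusps in \cite{O1}. A cusp is represented by a primitive vector $\binom xy$ modulo $N$, and we call $d=\gcd(y,N)$ its \emph{denominator}. The actions of $G$ and of $\mathrm{Gal}(\Q(\zeta_N)/\Q)=\{\sigma_a : a\in(\Z/N\Z)^*\}$ are
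$$[a]\binom xy=\binom{ax}{a^{-1}y},\qquad \sigma_a\binom xy=\binom{ax}{y}.$$
So the cusp $0$ is rational, and
\begin{equation}\label{cusps}
\sigma_a=[a]\ \text{ on the cusps of denominator $d$, if } a\equiv1\pmod{N/d}.
\end{equation}

The inertia groups of $X\to X_0(N)$ are the images in $G$ of the stabilizers in $\Gamma_0(N)$; see \cite[\S1]{J-K2}. The elliptic points of $X_0(N)$ correspond to the roots $a$ of $a^2+1$ and of $a^2+a+1$ modulo $N$, and have inertia group $\langle[a]\rangle$. A cusp of denominator $d$ has inertia group $\{[a]:a\equiv1\bmod N/\gcd(d,N/d)\}$, which is trivial for $0$ and $\infty$. No other point ramifies. In particular:

\begin{Lem}\label{ram}
Let $r^2$ be the largest square dividing $N$. Then $X\to X_0(N)$ is unramified if and only if $f$ divides $N/r$ and $\Delta$ contains all roots of $a^2+1$ and of $a^2+a+1$ modulo $N$.
\end{Lem}

Tables \ref{low} and \ref{three} in the Appendix record what this description and the Hurwitz formula give for $g_0\le3$.

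\begin{Cor}\label{small}
The intermediate curves with $2\le g\le5$ are $X(25;5)$, $X(37;2)$ and the $23$ curves of genus at most $5$ in Table \ref{list}.
\end{Cor}

\begin{proof}
Since $4\ge g-1\ge n(g_0-1)$, either $g_0\le2$, or $g_0=3$ and the covering is unramified of degree $2$. Table \ref{low} gives $15$ curves of the first kind, and Table \ref{three} gives $10$ of the second.
\end{proof}

For $d\mid N$ with $\gcd(d,N/d)=1$, the integer matrices $\mat{dx}{y}{Nz}{dt}$ of determinant $d$ form one coset of $\Gamma_0(N)$. They induce the Atkin--Lehner involution $W_d$ of $X_0(N)$, which is defined over $\Q$ and sends $0$ to a cusp of denominator $d$. If $-d$ is a square modulo $N/d$, as it is throughout Table \ref{list}, the coset contains matrices $\mat{dx}{y}{N}{-dx}$. The one with least $x\ge0$ is called $\W_d$. Having trace $0$, it is an involution of the upper half plane with a fixed point.

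Conjugation by $\W_d$ inverts the upper left entry of an element of $\Gamma_0(N)$ modulo $d$ and preserves it modulo $N/d$. Hence $\W_d$ acts on $X$ if $N/d\le4$ or if $f\mid N/d$. In particular $\W_N$ always acts on $X$, and $\W_N[a]=[a]^{-1}\W_N$.

If an automorphism $w$ of $X_0(N)$ has a lift $\widehat w$ to $X$, then its lifts are the $n$ automorphisms $[a]\widehat w$.

\begin{Lem}\label{conj}
Suppose that $w$ is defined over $\Q$ and that $\widehat w(0)$ is a cusp of denominator $d$. If $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$ restricts to $\sigma_a$ with $a\equiv1\pmod{N/d}$, then $\widehat w^\sigma=[a]\widehat w$. In particular, all lifts of $W_N$ are Galois conjugates of $\W_N$.
\end{Lem}

\begin{proof}
Both sides are lifts of $w$, and by \eqref{cusps} they agree at the rational cusp $0$. So they differ by an element of $G$ fixing $0$, which must be trivial.
\end{proof}

\begin{Lem}\label{trace}
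Let $w$ be an involution of $X_0(N)$ that lifts to $X$. If its lifts are involutions whose quotients all have the same genus $g'$, then
$$g'=g(X_0(N)/w)+\frac{g-g_0}2 .$$
\end{Lem}

\begin{proof}
Each lift has trace $2g'-g$ on the holomorphic differentials of $X$. The average of the lifts is the projection onto the differentials of $X_0(N)$ followed by $w$, and this has trace $2g(X_0(N)/w)-g_0$.
\end{proof}

\section{Supersingular points}\label{sec:ss}

We need three known results. In this section $X$ need not be intermediate.

\begin{Prop}[{\cite{D-R}, \cite[Lemmas 3.20 and 3.21]{B-G-G-P}}]\label{ss}
Let $\ell$ be a prime not dividing $N$. Then $X$ has good reduction at $\ell$, and its cusps remain distinct. The reduction has at least $(\ell-1)n\psi(N)/12$ supersingular points, and the $\ell^2$-power Frobenius acts on all of them as one and the same element of $G$.
\end{Prop}

The lower bound comes from the Eichler--Deuring mass formula. The last assertion holds because every supersingular elliptic curve has a model over $\F_{\ell^2}$ whose Frobenius is multiplication by $-\ell$.

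\begin{Prop}[{\cite[VI, Th\'eor\`eme 6.9]{D-R}}]\label{DR}
Let $N=pM$ with $p$ a prime not dividing $M$, and let $\Delta$ be the inverse image of a subgroup $\overline\Delta$ of $(\Z/M\Z)^*$. Then $X$ has a projective flat model over $\Z_p$ whose geometric special fibre consists of two copies of $X_{\overline\Delta}(M)$ crossing transversally at their supersingular points. The cusps reduce to smooth points, with $0$ and $\infty$ on different components.
\end{Prop}

If there are at least three supersingular points, this model is stable.

\begin{Prop}[{\cite[Theorem 1.11]{D-M}}]\label{DM}
For a stable curve over a discrete valuation ring, every automorphism of the generic fibre extends to the model. If it is trivial on the special fibre, it is trivial.
\end{Prop}

\section{Non-bielliptic curves}\label{sec:non}

In \S\S\ref{s:unr}--\ref{s:large} we assume that $X$ is intermediate, that $g\ge6$, and that $v$ is a bielliptic involution of $X$. By Castelnuovo's inequality, a curve with two bielliptic involutions has genus at most $2+2+1=5$. So $v$ is unique, and therefore central in $\mathrm{Aut}(X)$ and defined over $\Q$ (cf.\ \cite{Sch}). Let $\pi:X\to E=X/v$ be the quotient map. We regard $E$ as an elliptic curve over $\Q$ with origin $\pi(0)$.

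\subsection{Unramified coverings}\label{s:unr}

\begin{Lem}\label{trans}
The group $G$ acts faithfully on $E$ by translations by rational points. Hence $X\to X_0(N)$ is unramified, and $g-1=n(g_0-1)$.
\end{Lem}

\begin{proof}
As $v$ is central, $\mathrm{Aut}(X)$ acts on $E$. Let $\omega\ne0$ be a holomorphic differential on $E$ defined over $\Q$. The involution $\W_N$ multiplies $\omega$ by a sign. By Lemma \ref{conj} every $[a]\W_N$ is a Galois conjugate of $\W_N$, so it multiplies $\omega$ by the same sign. Thus $[a]$ fixes $\omega$, and acts as translation by the rational point $\pi([a]0)$.

If the action is not faithful, then $v\in G$. In that case $n$ is even and $X_0(N)=E/G$ has genus $1$. But by Table \ref{low} the only intermediate curves with $g_0=1$ and $g\ge6$ are $X(36;3)$ and $X(49;7)$. So $G$ acts freely on $E$, and hence on $X$.
\end{proof}

\subsection{Good primes}

\begin{Lem}\label{good}
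For every prime $\ell\nmid N$,
\begin{equation}\label{eq:good}
(\ell-1)\,n\,\psi(N)\le24\,\#E(\F_{\ell^2})\le24(\ell+1)^2 .
\end{equation}
Consequently $n\psi(N)\le216$, and $n\psi(N)\le192$ if $3\nmid N$.
\end{Lem}

\begin{proof}
As a quotient of the Jacobian of $X$, the curve $E$ has good reduction at $\ell$, and $\pi$ reduces to a $G$-equivariant map of degree $2$. Let $F$ be the $\ell^2$-power Frobenius. By Proposition \ref{ss} and Lemma \ref{trans} there is a point $t$ of $E$ such that every supersingular point of $X$ maps to a solution $y$ of
$$F(y)-y=t .$$
This equation has $\deg(F-1)=\#E(\F_{\ell^2})$ solutions. So $X$ has at most $2\,\#E(\F_{\ell^2})$ supersingular points, which gives the first inequality. The second is Hasse's bound.

For $\ell=2,3,5,7$ the resulting bounds on $n\psi(N)$ are $216$, $192$, $216$, $256$. It remains to consider $30\mid N$. Then $72\mid\psi(N)$, so if $7\nmid N$ the bound $256$ improves to $216$. Finally, suppose that the least prime $\ell\nmid N$ is at least $11$. The preceding prime is at least $7$ and exceeds $\ell/2$, so $n\psi(N)>72\ell$. This contradicts \eqref{eq:good}.
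\end{proof}

\subsection{Bad primes}

\begin{Lem}\label{bad}
Let $N=pM$, where $p\ge5$ is a prime dividing $f$ but not $M$. Let $e$ be the order of $I=\{[a]:a\equiv1\bmod M\}$. Then
\begin{equation}\label{eq:bad}
\frac ne\,(p-1)\,\psi(M)\le48\qquad\text{and}\qquad g_0(N)\le2g_0(M)+3 .
\end{equation}
\end{Lem}

\begin{proof}
The group $I$ is cyclic, $e\mid p-1$, and $e>1$ because $p\mid f$. Let $K$ be the maximal unramified extension of $\Q_p$. Proposition \ref{DR} gives a model $\mathcal Y$ of $Y=X/I$ over the integers of $K$. Its special fibre has two components $X_{\overline\Delta}(M)$, where $\overline\Delta$ has index $n/e$ in $(\Z/M\Z)^*$. Let $s$ be the number of points in which they meet.

Proposition \ref{ss} gives $12s\ge(n/e)(p-1)\psi(M)$. Moreover $X_0(M)$ has at most $s$ supersingular points, so Proposition \ref{DR} for $X_0(N)$ gives $g_0(N)\le2g_0(M)+s-1$. It therefore suffices to prove $s\le4$. Suppose that $s\ge5$. Then $\mathcal Y$ is stable, and the involution induced by $v$ on $Y$ extends to $\mathcal Y$.

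We claim that $v$ preserves each component. By Kummer theory, $K(X)=K(Y)(\phi^{1/e})$ for some function $\phi$. Let $y\in Y(K)$ reduce to a smooth point $\bar y$, lying on the component $C$, and put $m=\mathrm{ord}_C(\phi)$. The local ring of $\mathcal Y$ at $\bar y$ is regular, hence factorial. Since $X\to Y$ is unramified, every prime of this ring other than $p$ occurs in $\phi$ with exponent divisible by $e$. So up to an $e$-th power, $\phi$ is $p^m$ times a unit. Units of the ring of integers of $K$ are $e$-th powers. Therefore the points of $X$ above $y$ are $K$-rational if and only if $e\mid m$, a condition that depends only on $C$.

The points above $0$ and above $v(0)$ are rational. On the other hand, $\mathrm{Gal}(\overline K/K)$ acts on the cusps through the $\sigma_a$ with $a\equiv1\pmod M$. By \eqref{cusps}, the cusp $\infty$ of $Y$ is $K$-rational while the $e$ points above it are not. So $0$ and $v(0)$ both reduce to the component not containing $\infty$. This proves the claim.

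As $p$ is odd, the special fibre of $\mathcal Y/v$ is the quotient of that of $\mathcal Y$. It is a reduced curve with two components meeting in at least $s/2>2$ points, so its arithmetic genus is at least $2$. But the generic fibre $Y/v=E/I$ has genus $1$, a contradiction.
\end{proof}

\subsection{Curves of genus at least $6$}\label{s:large}

\begin{Lem}\label{levels}
Either $N=55$ or $g_0\le3$.
\end{Lem}

\begin{proof}
Lemma \ref{good} gives $\psi(N)\le108$. Suppose first that a prime $p\ge5$ divides $f$. If $p^2\mid N$, then $N$ is $25$, $49$ or $50$, and $g_0\le2$. Otherwise Lemma \ref{bad} gives $\psi(M)\le48/(p-1)\le12$. So either $(p,M)=(5,11)$, or $M\le10$. In the latter case $g_0(M)=0$, and $g_0(N)\le3$ by \eqref{eq:bad}.

Now suppose that $f$ has no prime factor other than $2$ and $3$. Since $(\Z/f\Z)^*\neq\{\pm1\}$, it is divisible by $8$, $9$ or $12$. By Lemma \ref{ram}, $N$ is then divisible by $32$, $27$ or $24$, so
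$$N\in\{24,27,32,48,54,64,81\}.$$
For $N=54$ and $N=81$ we have $\psi(N)=108$ and $n$ is odd, which contradicts Lemma \ref{good}. The other five levels have $g_0\le3$.
\end{proof}

\begin{Prop}\label{large}
The curve $X$ is $X(35;3)$ or $X(55;2)$.
\end{Prop}

\begin{proof}
If $N=55$, then $72n\le192$, so $n=2$. Otherwise $g_0\le3$. By Tables \ref{low} and \ref{three}, the intermediate curves unramified over $X_0(N)$ with $g\ge6$ and $n\psi(N)\le216$ are then
$$X(29;7),\quad X(34;4),\quad X(41;5),\quad X(31;5),\quad X(35;4),\quad X(35;3).$$
The first three violate the bound $192$. For $X(31;5)$, the group $E(\F_4)$ contains a copy of $G$ and has order at most $9$. So it has order $5$, and \eqref{eq:good} reads $160\le120$. For $X(35;4)$ take $p=7$. Then $e=2$, and \eqref{eq:bad} reads $72\le48$.
\end{proof}

\subsection{The case $X(25;5)$}

\begin{Lem}\label{25}
The curve $X=X(25;5)$ has no nonconstant map to an elliptic curve over $\overline\Q$.
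\end{Lem}

\begin{proof}
We compute the eigenvalues of the Frobenius $F$ of $X$ over $\F_2$. The covering $X\to X_0(25)\cong\mathbb P^1$ is branched exactly at the four cusps of denominator $5$, which $F$ permutes cyclically. So the three points $0,\infty,R$ of $X_0(25)(\F_2)$ are unramified. On the fibres above them $F$ acts as elements $1,\delta,\varepsilon$ of $G$, where $\delta\ne1$ by \eqref{cusps}.

Since $W_{25}$ interchanges $0$ and $\infty$, it fixes $R$. Lemma \ref{conj} gives $F\W_{25}=\delta\W_{25}F$. On the fibre above $R$ this says $\varepsilon=\delta\varepsilon^{-1}$, so $\delta=\varepsilon^2$.

By Weil's theory \cite[Chapter 9]{R}, the eigenvalues of $F$ are the inverse roots of the $L$-functions of the nontrivial characters $\chi$ of $G$. These are polynomials of degree $2g_0-2+4=2$, with inverse roots of absolute value $\sqrt2$. Put $\zeta=\chi(\varepsilon)$, a primitive fifth root of unity. The linear coefficient of $L(\chi,T)$ is
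$$1+\zeta^2+\zeta=\zeta\theta,\qquad\text{where }\theta=1+\zeta+\zeta^{-1}=\frac{1\pm\sqrt5}2 .$$
As $\theta$ is real and nonzero, the inverse roots are $\zeta\alpha$ and $\zeta\bar\alpha$, where $\alpha^2+\theta\alpha+2=0$.

The discriminant $\theta^2-8$ has norm $41$, which is not a square. So $\Q(\alpha)$ is a quartic field whose only quadratic subfield is $\Q(\sqrt5)$. If $X$ mapped onto an elliptic curve, its Jacobian would have an elliptic factor over $\overline\F_2$. Then for one of these $\alpha$ some power $\alpha^k$, $k\ge1$, would have degree at most $2$. It would be real, so $\alpha^k=\bar\alpha^k$. This is impossible, because $\alpha$ and $\bar\alpha$ are nonunits whose sum $-\theta$ is a unit.
\end{proof}

\subsection{The case $X(37;2)$}

\begin{Lem}\label{37no}
The quotient of $X=X(37;2)$ by any involution has genus $2$.
\end{Lem}

\begin{proof}
Let $V=\{1,[2],\W_{37},[2]\W_{37}\}$. Since $X_0(37)$ has genus $2$ and $X_0(37)/W_{37}$ has genus $1$, Lemmas \ref{conj} and \ref{trace} show that the three involutions in $V$ have quotients of genus $2$. So it suffices to prove that $V$ is a Sylow $2$-subgroup of $\mathrm{Aut}(X)$.

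We first show that $V$ is the centralizer of $[2]$. An automorphism commuting with $[2]$ induces an automorphism $u_0$ of $X_0(37)$ that preserves the pair of branch points. These are the elliptic points with $j=1728$. The stable reduction of $X_0(37)$ at $37$ consists of two $j$-lines, meeting at the roots of the supersingular polynomial $(j-8)(j^2-6j-6)$; see \cite[Table 6]{B-K}. As $W_{37}$ interchanges the two lines, one branch point reduces to each.

After composing with $W_{37}$ if necessary, $u_0$ preserves each line, fixes its point $j=1728$, and permutes its three supersingular points. In the coordinate $y=14+1/(j-1728)$ over $\F_{37}$, these points are $\infty$ and the roots of
$$(y-16)(y^2+16y-4)=y^3-y-10 .$$
An affine map permuting the roots fixes their mean $0$. So it is $y\mapsto cy$ with $c^2=c^3=1$, that is, the identity. By Proposition \ref{DM} we get $u_0=1$, as required.

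If $V$ were not a Sylow $2$-subgroup, some $u\notin V$ with $u^2\in V$ would normalize $V$. It would act on the three involutions of $V$ as a transposition moving $[2]$. By Lemma \ref{conj}, some $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$ interchanges $\W_{37}$ and $[2]\W_{37}$. Then $u^\sigma$ acts as the other transposition moving $[2]$, and $uu^\sigma u^{-1}$ acts as the transposition fixing $[2]$. So $uu^\sigma u^{-1}$ centralizes $[2]$ without lying in $V$, a contradiction.
\end{proof}

By Corollary \ref{small}, Proposition \ref{large} and the last two lemmas, every bielliptic intermediate curve occurs in Table \ref{list}.

\section{Bielliptic curves}\label{sec:bi}

It remains to verify the last column of Table \ref{list}.

\begin{Lem}
The automorphisms $[a]$ and $U$ in Table \ref{list} are bielliptic involutions.
\end{Lem}

\begin{proof}
Each listed $[a]$ has order $2$, and the quotient is $X_0(24)$, $X(32;2)$ or $X_0(36)$, of genus $1$. The matrix $U$ occurs for $N=28,40,48,64$, with $f=7,5,12,8$ respectively. So $\Delta$ comes from level $N/2$, and $U$ represents the nontrivial coset of $\Gamma_\Delta(N)$ in $\Gamma_\Delta(N/2)$, where it has index $2$. By Lemma \ref{ram}, the quotient $X_\Delta(N/2)$ is unramified over the genus $1$ curve $X_0(N/2)$.
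\end{proof}

\begin{Lem}
Wherever Table \ref{list} lists all lifts of an involution $w$, these lifts exist and are bielliptic involutions.
\end{Lem}

\begin{proof}
In each case $n$ is prime and $g=g_0+2$. Moreover $w$ is defined over $\Q$ and $X_0(N)/w$ has genus $0$. Indeed, if $g_0=1$ then $w$ is an Atkin--Lehner involution with a fixed point, and otherwise $w$ is the hyperelliptic involution of $X_0(N)$ \cite{O2}.

If $w=W_d$, then $N/d\le4$, so $\W_d$ is a lift. The matrices $w_{40}$ and $w_{48}$ normalize $\Gamma_0(N)$. They conjugate $\mat ab{Nc}{a'}$ to matrices with upper left entries
$$-5a-60b+20c+6a'\equiv a^{-1}\pmod 5,$$
$$-3a-24b+24c+4a'\equiv a\pmod{12}$$
respectively, so they also normalize $\Gamma_\Delta(N)$. They have trace $0$, and send $0$ to cusps of denominators $d=10$ and $d=6$.

Thus one lift is always an involution, and $f\nmid N/d$. Since $n$ is prime, the $[a]$ with $a\equiv1\pmod{N/d}$ exhaust $G$. By Lemma \ref{conj} all the lifts are Galois conjugate, and by Lemma \ref{trace} their quotients have genus $1$.
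\end{proof}

\begin{Lem}\label{37yes}
Let $w$ be the hyperelliptic involution of $X_0(37)$. The three lifts of $w$ to $X(37;3)$, and one lift of $wW_{37}$, are bielliptic involutions.
\end{Lem}

\begin{proof}
The covering is unramified, so it corresponds to a surjection $H_1(X_0(37),\Z)\to G$. As $w$ acts on homology by $-1$, it lifts, and its lifts invert $G$. They are therefore three conjugate involutions in a group $S_3$, and Lemma \ref{trace} applies.

Since $\W_{37}$ also inverts $G$, the lifts of $wW_{37}$ commute with $G$, and together with $G$ they form a cyclic group of order $6$. The involution $wW_{37}$ has trace $0$ on differentials, so it has two fixed points. The involution in the cyclic group fixes one of the three points above each of them, and hence all three, because it commutes with $G$. So it has $6=2g-2$ fixed points and is bielliptic.
\end{proof}

\begin{Lem}
For $(N,n,d)=(34,2,2)$, $(35,3,5)$, $(45,2,9)$ and $(55,2,11)$, the involution $\W_d$ of $X(N;n)$ is bielliptic.
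\end{Lem}

\begin{proof}
Here $p=N/d$ is prime. The group $\Delta$ consists of the squares modulo $17$ in the first case, and of the classes $\pm1$ modulo $p$ in the others. So $\W_d$ acts on $X$, and $X\to X_0(N)$ is unramified by Lemma \ref{ram}. By the class number formula for fixed points \cite{O2}, $W_d$ has respectively
$$2h(-8)+2h(-4)=4,\quad 2h(-20)=4,\quad 2h(-36)=4,\quad 2h(-44)+2h(-11)=8$$
fixed points on $X_0(N)$, none of them a cusp. In each case this number is $2g_0-2$.

Let $z$ in the upper half plane lie above one of these points. Then $\gamma\W_d$ fixes $z$ for some $\gamma\in\Gamma_0(N)$. The trace $t$ of $\gamma\W_d$ is divisible by $d$ and satisfies $t^2<4d$. So $t=0$, or else $d=2$ and $t=\pm2$. Since $\gamma\W_d$ is triangular modulo $p$, its upper left entry is a root of $T^2-tT+d$ modulo $p$.

For $d\ne2$ this determines the entry up to sign. For $d=2$ the possible roots are $\pm7,\pm3,\pm5$, all of them nonsquares modulo $17$. The same applies to the upper left entry of $\W_d$ itself, and taking the ratio we find $\gamma\in\Gamma_\Delta(N)$. Hence $\W_d$ fixes every point of $X$ above a fixed point of $W_d$. It thus has exactly $n(2g_0-2)=2g-2$ fixed points.
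\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Quadratic points}\label{sec:quad}

For Theorem \ref{quad} we use the same outside results as \cite{J-K-S}. By \cite[Theorem 2.3]{J-K2}, the only hyperelliptic intermediate curve is $X(21;3)$. Having a rational point, it is a double cover of $\mathbb P^1$ over $\Q$, and so it has infinitely many quadratic points.

Let $X$ be another intermediate curve with $g\ge2$ and infinitely many quadratic points. Being non-hyperelliptic with a rational point, it has a bielliptic involution $v$ over $\Q$ such that $E=X/v$ has positive rank \cite[Theorem 2.14]{B2}. The conductor of $E$ divides a level in Table \ref{list}. By Cremona's tables \cite{Cr}, this forces $N=37$, with $E$ isogenous to $X_0(37)/W_{37}$.

This isogeny class occurs only once in $J_1(37)$. So if $\pi:X\to E$ is the quotient map and $\omega$ is a holomorphic differential on $E$, then $\W_{37}$ fixes $\pi^*\omega$. Hence $\pi\circ\W_{37}-\pi$ is constant, and it is zero because $\W_{37}$ has a fixed point. Thus $v=\W_{37}$. But $\W_{37}$ is not defined over $\Q$ by Lemma \ref{conj}. This proves Theorem \ref{quad}.

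\section*{Appendix}

The genus formula for $X_0(N)$ gives the classical lists of levels of small genus (see \cite[Table 5]{B-K}, and \cite{C-W-Z} for an explicit lower bound on $g_0$). One has $g_0\le2$ exactly for $N\le29$ and $N=31,32,36,37,49,50$, and $g_0=3$ exactly for the levels in Table \ref{three}.

Table \ref{low} lists all intermediate curves with $g_0\le2$. It is also contained in \cite[Table 1]{J-K2}. The three curves of level $24$ belong to $\{\pm1,\pm5\}$, $\{\pm1,\pm7\}$ and $\{\pm1,\pm11\}$, in this order.

\begin{longtable}{c|c|l|l||c|c|l|l}
\caption{Indices and genera of the intermediate curves with $g_0\le2$}\label{low}\\
$N$ & $g_0$ & $n$ & $g$ & $N$ & $g_0$ & $n$ & $g$\\ \hline
13 & 0 & 2, 3 & 0, 0 & 32 & 1 & 2, 4 & 1, 5\\
16 & 0 & 2 & 0 & 36 & 1 & 2, 3 & 3, 7\\
25 & 0 & 2, 5 & 0, 4 & 49 & 1 & 3, 7 & 3, 19\\
15 & 1 & 2 & 1 & 26 & 2 & 2, 3 & 4, 4\\
17 & 1 & 2, 4 & 1, 1 & 28 & 2 & 2, 3 & 4, 4\\
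19 & 1 & 3 & 1 & 29 & 2 & 2, 7 & 4, 8\\
20 & 1 & 2 & 1 & 31 & 2 & 3, 5 & 6, 6\\
21 & 1 & 2, 3 & 1, 3 & 37 & 2 & 2, 3, 6, 9 & 4, 4, 10, 16\\
24 & 1 & 2, 2, 2 & 3, 3, 1 & 50 & 2 & 2, 5 & 4, 22\\
27 & 1 & 3 & 1 & & & & \\ \hline
\end{longtable}

For each level with $g_0=3$, Lemma \ref{ram} shows that the largest unramified covering $X_\Delta(N)\to X_0(N)$ is cyclic, of the degree $n_0$ given below. So there is exactly one unramified covering $X_\Delta(N)$ of each degree dividing $n_0$.

\begin{longtable}{c|ccccccccccc}
\caption{The levels with $g_0=3$}\label{three}\\
$N$ & 30 & 33 & 34 & 35 & 39 & 40 & 41 & 43 & 45 & 48 & 64\\ \hline
$\psi(N)$ & 72 & 48 & 54 & 48 & 56 & 72 & 42 & 44 & 72 & 96 & 96\\
$n_0$ & 4 & 10 & 4 & 12 & 4 & 4 & 10 & 7 & 4 & 2 & 2\\ \hline
\end{longtable}

\end{document}
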